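\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\X}{\mathsf{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PE}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Dr}{\mathbf{D}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title[Optimal subsampling rates]{Optimal subsampling rates in state-dependent Foster-Lyapunov criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the return time of a Markov chain to a small set has a given subgeometric moment. We determine how short a state-dependent subsampling time $n$ can be, relative to the scale function $W$, if the subsampled chain is to satisfy a geometric drift condition with contraction factor $\beta$. The answer is a sharp threshold given by a deterministic recursion. For logarithmic, polynomial and subexponential rates we compute it and also decide the critical case. For example, a moment of order $p>1$ guarantees $n\le W^{1/p}\exp(\kappa\sqrt{\ln W})$ if and only if $p^2\kappa^2\ge 8\ln(1/\beta)$. As an application, a chain is tame if and only if it is polynomially ergodic, which answers a question of Connor and Kendall.
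\end{abstract}

\maketitle

\section{Introduction and notation}

Let $\{\Phi_n,n\ge0\}$ be a Markov chain on $\X$ with transition kernel $P$. This paper concerns the subsampled drift inequality
\begin{equation}\label{eq:drift}
P^{n(x)}W(x)\le\beta W(x)+b\un_\D(x),
\end{equation}
where $\beta\in(0,1)$ and $\D$ is small. Our aim is to find how small $n$ can be made as a function of $W$. The inequality is informative only when the two are linked \cite[Section 3.1]{CK}. For instance, if $n\le W^{1/p}$ then the return time to $\D$ has a moment of order $p$ \cite[Theorem 3.2]{CF}, and bounds of this kind underlie the perfect simulation algorithm of \cite{CK}.

State-dependent criteria for general chains go back to Meyn and Tweedie \cite{MT94}. The versions with random sampling times in \cite{FMMP,YM,ZYL} also pass from a drift inequality to stability. In the opposite direction, the best result we know of is that of Connor and Fort \cite[Theorem 2.1]{CF}, which extends work of Connor \cite{Con}. From $PV\le V-\phi\circ V+b\un_\C$ they obtain \eqref{eq:drift} with $W\propto\phi\circ V$ and $n$ of order $V/\phi\circ V$. For polynomial drift corresponding to a moment of order $p$, this gives $n\asymp W^{1/(p-1)}$. For logarithmic drift, $n$ is exponential in a power of $W$. We replace these rates by $W^{1/p+o(1)}$ and $W^{1+o(1)}$, identify the $o(1)$ terms, and prove that they cannot be improved. Only a moment of the return time is assumed.

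We use the terminology of \cite{MT}. The $\sigma$-field on $\X$ is countably generated, and all transition kernels are phi-irreducible and aperiodic. We write $\tau_\C:=\inf\{n\ge1:\Phi_n\in\C\}$, and call $\C$ \emph{small} if $P^m(x,\cdot)\ge\varepsilon\nu$ on $\C$ for some $m\ge1$, $\varepsilon>0$ and probability $\nu$. The letter $K$ denotes a finite constant that may change from line to line, and
\[c:=\ln(1/\beta).\]

A \emph{rate} is a non-decreasing function $R:\N_\star\to[1,\infty)$ with $\inf_tR(t)/t>0$ and $R(t+1)/R(t)\to1$. We write $P\in\M(R)$ if
\[\sup_{x\in\C}\PE_x[R(\tau_\C)]<\infty\quad\text{for some non-empty small set }\C.\]
The set $\X_R:=\{x:\PE_x[R(\tau_\C)]<\infty\}$ is then absorbing, hence full, and $\C$ is accessible. For $R(t)=t$, the class $\M(R)$ consists of all positive recurrent chains \cite[Chapter 11]{MT}. As in \cite{NT,CF}, $\Lambda$ is the set of non-decreasing sequences $r$ such that $r/r_0\to1$ for some non-decreasing $r_0\ge1$ with $\ln r_0(k)/k\downarrow0$.

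Throughout, $N:[0,\infty)\to[0,\infty)$ is non-decreasing, with $N=0$ on $[0,1)$ and $N(1)\ge1$. Formulas for $N(w)$ refer to $w\ge1$.

\begin{defi}
The kernel $P$ satisfies $\Dr(N,\beta)$ if there are a full absorbing set $\X_0$, measurable functions $W:\X_0\to[1,\infty)$ and $n:\X_0\to\N_\star$, a small set $\D$ with $\sup_\D W<\infty$, and $b<\infty$, such that \eqref{eq:drift} holds on $\X_0$ and $n\le N\circ W$.
\end{defi}

Section~\ref{sec:main} states the threshold theorem and its explicit forms. Section~\ref{sec:lower} studies the chains that give the lower bounds, and Section~\ref{sec:tame} characterises tame chains. The longer proofs are in Section~\ref{sec:proofs}.

\section{Drift inequalities under optimal subsampling}\label{sec:main}

A \emph{$(\beta,\theta)$-schedule} is a strictly increasing sequence of positive integers $t_k$ such that, for all large $k$,
\begin{equation}\label{eq:schedule}
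t_{k+1}-t_k\le\min\big\{N\big(\beta^kR(t_k)\big),\ k^\theta R(t_k)\big\}.
\end{equation}
In particular $\beta^kR(t_k)\ge1$ for large $k$. Since $R$ grows subexponentially, a schedule can exist only if $N$ is unbounded. With $\inf\emptyset=1$, set
\[\beta_\star(R,N):=\inf\{\beta\in(0,1):\text{ a $(\beta,1)$-schedule exists}\}.\]
We assume one of the following.
\begin{enumerate}
\item[\textbf{A1}] $N(w)=O(w)$.
\item[\textbf{A2}] $N(w)/w$ is non-decreasing, and $R(t)=r(1)+\dots+r(t)$ with $r\in\Lambda$, $r\ge1$.
\end{enumerate}
Under A1 no further regularity of $R$ or $N$ is needed, and the second term in \eqref{eq:schedule} can be dropped. Together, A1 and A2 cover the moments $r(1)+\dots+r(\tau_\C)$, $r\in\Lambda$, for every $N$ such that $N(w)/w$ is monotone on $[1,\infty)$.

\begin{theo}\label{theo:main}
Let $R$ be a rate, and assume A1 or A2.
\begin{enumerate}[(i)]
\item If $\beta>\beta_\star(R,N)$, then every $P\in\M(R)$ satisfies $\Dr(N,\beta)$. One can take $\X_0=\X_R$, $W(x)\le K\,\PE_x[R(\tau_\C)]$, and a level set of $W$ for $\D$.
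\item There is a chain on $\N$ that belongs to $\M(R)$ and satisfies $\Dr(N,\beta)$ for no $\beta<\beta_\star(R,N)$.
\end{enumerate}
\end{theo}

Informally, $t_k$ is the $k$-th time at which we inspect an excursion from $\C$, and $\beta^kR(t_k)$ is the size of $W$ if the excursion is still running. The first term in \eqref{eq:schedule} is then the constraint $n\le N(W)$. The second term accounts for new excursions that start between two inspections. Unlike the scale function of \cite[Theorem 2.1]{CF}, ours need not be integrable under the invariant law. This freedom is what makes the shorter subsampling times possible.

\subsection{A sufficient condition for a given contraction factor}
Under A1, part (i) comes from the next proposition, which can also be used at $\beta=\beta_\star$.

\begin{prop}\label{prop:suff}
Let $N$ be unbounded and satisfy A1. Suppose that strictly increasing positive integers $t_k$ and positive numbers $w_k\to\infty$ satisfy
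\begin{equation}\label{eq:suff}
t_{k+1}-t_k\le N(w_k)\ \text{ for large }k,\qquad \sum_{k:\,t_k\le t}\beta^{-k}w_k=O(R(t)).
\end{equation}
Then the conclusion of Theorem~\ref{theo:main}(i) holds. Moreover, all level sets of $W$ are small, $PW\le W+b\un_\C$, and there is a function $h(l)=o(l)$ such that
\begin{equation}\label{eq:window}
P^lW(x)\le\beta W(x)+h(l)\qquad\text{for all }x\in\X_R\text{ and }l\ge\lfloor N(W(x))\rfloor.
\end{equation}
\end{prop}

\subsection{Examples}
For the three usual families of rates the criterion is explicit, including at the threshold.

\begin{theo}\label{theo:ex}
In each case below, every $P\in\M(R)$ satisfies $\Dr(N,\beta)$ if and only if the displayed inequality holds. When it holds, $W$ can be chosen as in Theorem~\ref{theo:main}(i).
\begin{enumerate}[(a)]
\item Let $\alpha\ge0$, $\kappa>0$ and $R(t)\asymp t(\ln t)^\alpha$. Let $N(w)/w$ be non-decreasing, with $N(w)=w^{1+\kappa/\ln\ln w}$ for large $w$. The condition is
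\[c<(1+\alpha)\kappa.\]
\item Let $p\ge1$ and $\lambda,\kappa\ge0$, with $\kappa=0$ if $p=1$. Let $R(t)=t^p\exp(\lambda\sqrt{\ln t})$ and $N(w)=w^{1/p}\exp(\kappa\sqrt{\ln w})$. The condition is
\[\sqrt{8c}\le\lambda/\sqrt p+p\kappa.\]
\item Let $\gamma\in(0,1)$ and $\lambda,\kappa>0$. Let $R(t)=\exp(\lambda t^\gamma)$ and $N(w)=1+\kappa(\ln w)^{1/\gamma-1}$. The condition is
\[c\le\kappa\lambda^{1/\gamma}\gamma^2(1-\gamma)^{1/\gamma-1}.\]
\end{enumerate}
\end{theo}

The critical value is excluded in (a) and included in (b) and (c). Hence neither part of Theorem~\ref{theo:main} extends to $\beta=\beta_\star$ in general.

To compare with \cite[Section 2.3]{CF}, suppose that $PV\le V-\phi\circ V+b\un_\C$, with $\C$ small and $V$ finite and bounded on $\C$. For each $\phi$ below, \cite[Proposition 2.2 and Section 2.3]{DFMS} give $\PE_x[R(\tau_\C)]\le KV(x)$ for the indicated $R$. So $\X_R=\X$ and $W\le KV$.

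\emph{Logarithmic rates.} For $\phi(v)\propto(1+\ln v)^\alpha$ we have $R(t)\asymp t(\ln t)^\alpha$, and the subsampling time in \cite{CF} is of order $\exp(W^{1/\alpha})/W$. Part (a) reduces it to $W^{1+\kappa/\ln\ln W}$ for any $\kappa>c/(1+\alpha)$. Taking $\alpha=0$, \emph{every} positive recurrent chain satisfies \eqref{eq:drift} with $n\le W^{1+\kappa/\ln\ln W}$ for large $W$ whenever $\kappa>c$. This is false for $\kappa=c$.

\emph{Polynomial rates.} For $\phi(v)\propto v^{1-1/p}$ with $p>1$ we have $R(t)=t^p$, and part (b) replaces $W^{1/(p-1)}$ by
\[W^{1/p}\exp\big(p^{-1}\sqrt{8c\ln W}\big).\]
The constant $8$ is optimal even under the drift hypothesis, by Proposition~\ref{prop:poly}. Part (b) also settles the converse of the polynomial case of \cite[Theorem 3.2]{CF}. The condition $\Dr(w^{1/p},\beta)$ implies a moment of order $p$, but such a moment does not imply $\Dr(w^{1/p},\beta)$ for any $\beta$. A moment of $\tau_\C^p\exp(\lambda\sqrt{\ln\tau_\C})$ suffices exactly when $\lambda\ge\sqrt{8pc}$.

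\emph{Subexponential rates.} For $\phi(v)\propto v(\ln v)^{1-1/\gamma}$ at infinity we have $R(t)=\exp(\lambda t^\gamma)$ for some $\lambda>0$. The order $(\ln W)^{1/\gamma-1}$ is already in \cite{CF}, with an unspecified constant. Part (c) gives the best constant under the moment hypothesis. We do not claim that it is the best one under the stronger drift hypothesis.

\section{Necessary conditions from backward recurrence time chains}\label{sec:lower}

Backward recurrence time chains were used to test subgeometric rates in \cite[Section 3.1]{DFMS}. They are also extremal for our problem. Call $F:\N\to(0,1]$ a \emph{tail} if it is non-increasing and summable, $F(0)=1>F(1)$, and $F(t+1)/F(t)\to1$. Define a kernel on $\N$ by
\[P_F(x,x+1)=F(x+1)/F(x)=1-P_F(x,0).\]
It is irreducible, aperiodic and positive recurrent, and $\PP_0(\tau_0>t)=F(t)$. Its small sets are finite, because $P_F^l(x,y)\le1-F(x+l)/F(x)$ for $x>y$, and this tends to $0$ as $x\to\infty$.

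\begin{prop}\label{prop:age}
If $P_F$ satisfies $\Dr(N,\beta)$, then there are $K<\infty$ and integers $1\le x_0<x_1<\cdots$ such that
\begin{equation}\label{eq:age}
x_{k+1}-x_k\le\min\big\{N\big(K\beta^k/F(x_k)\big),\ K/F(x_k)\big\}\qquad(k\ge0).
\end{equation}
\end{prop}

\begin{proof}
Write $P=P_F$. Irreducibility gives $\X_0=\N$. Put $u=WF$ and $\mu=\sum_tF(t)$, so that $tF(t)\le\mu$. By the renewal theorem and $P(0,0)>0$, we have $\rho:=\inf_{l\ge0}P^l(0,0)>0$. Let $K_0=3\mu+3/\rho$. We show that for every $x\ge1$ larger than all points of $\D$ there is $x'>x$ with
\[u(x')\le\beta u(x),\qquad x'-x\le\min\{N(W(x)),K_0/F(x)\}.\]
Iterating gives $W(x_k)\le u(x_0)\beta^k/F(x_k)$, and hence \eqref{eq:age}.

Let $n=n(x)$. Since $\beta W(x)\ge P^nW(x)\ge u(x+n)/F(x)$, the point $x'=x+n$ works if $n\le K_0/F(x)$.

Suppose that $n>K_0/F(x)$. For $l\ge2\mu/F(x)$ we have $F(x+l)\le F(x)/2$, so $P^l(x,0)\ge\rho/2$. Let $L=\lceil2/(\rho F(x))\rceil\le3/(\rho F(x))$. Every $j\in(x,x+L]$ satisfies $n-j\ge2\mu/F(x)$, so $P^n(x,j)\ge P^{n-j}(x,0)F(j)\ge\rho F(j)/2$. Therefore
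\[\frac{\beta u(x)}{F(x)}\ge P^nW(x)\ge\frac\rho2\sum_{j=x+1}^{x+L}u(j)\ge\frac1{F(x)}\min_{x<j\le x+L}u(j).\]
Take a minimiser for $x'$. Then $x'-x\le L\le K_0/F(x)<n\le N(W(x))$.
\end{proof}

The next lemma lets us spread a finite moment over any prescribed set of times.

\begin{lemma}\label{lem:tail}
Let $R$ be a rate, $(z_i)$ a countable family in $\N_\star$, and $(\omega_i)$ positive summable weights. There is a tail $F$ such that $P_F\in\M(R)$ and $1/F(z_i)\le KR(z_i)/\omega_i$ for all $i$.
\end{lemma}

\begin{proof}
For $t\ge1$ let $G(t)=\sum_i\omega_iR(z_i)/\max\{R(z_i),R(t)\}^2$ and $F(t)=G(t)/(2G(1))$. Then $G(z_i)\ge\omega_i/R(z_i)$, and $1\ge G(t+1)/G(t)\ge(R(t)/R(t+1))^2\to1$. Let $q=\sup_tR(t+1)/R(t)$. Splitting the sum at $t=z$ gives
\[\sum_{t\ge1}\frac{(R(t+1)-R(t))R(z)}{\max\{R(z),R(t)\}^2}\le1+qR(z)\sum_{t\ge z}\Big(\frac1{R(t)}-\frac1{R(t+1)}\Big)\le1+q.\]
Hence $\PE_0[R(\tau_0)]<\infty$. Since $\inf_t R(t)/t>0$, $F$ is summable.
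\end{proof}

\begin{prop}\label{prop:poly}
For each $p>1$ there is a chain on $\N$ satisfying $PV\le V-\frac12V^{1-1/p}+b\un_\C$, with $V\ge1$ and $\C$ both finite, such that $\Dr(w^{1/p}\exp(\kappa\sqrt{\ln w}),\beta)$ holds only if $p\kappa\ge\sqrt{8c}$.
\end{prop}

\section{Application to tame chains}\label{sec:tame}

\begin{defi}[{\cite[Definition 14]{CK}}]
A chain is \emph{tame} if there are $W:\X\to[1,\infty)$, a small level set $\D=\{W\le d\}$, and constants $\kappa>0$, $\delta\in(0,1)$ and $\beta$ with $\ln\beta<\delta^{-1}\ln(1-\delta)$, such that \eqref{eq:drift} holds with $n=\lceil\kappa W^\delta\rceil$ outside $\D$ and $n=1$ on $\D$.
\end{defi}

A chain with invariant probability $\pi$ is \emph{polynomially ergodic} if, for some $\gamma>0$, $n^\gamma\|P^n(x,\cdot)-\pi\|_{\rm TV}\to0$ on a full absorbing set. Connor and Kendall \cite[Section 1]{CK} ask whether such a chain can fail to be tame. Under a drift $\phi(v)\propto v^{1-1/p}$, tameness was proved for $p>4$ in \cite{CK} and for $p>2$ in \cite[Proposition 4.2]{CF}.

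\begin{theo}\label{theo:tame}
The following are equivalent.
\begin{enumerate}[(i)]
\item $P$ is polynomially ergodic.
\item $P\in\M(t^p)$ for some $p>1$.
\item The restriction of $P$ to some full absorbing set is tame.
\end{enumerate}
Under (ii), the chain is tame on $\X_R$ with any $\delta\in(1/p,1)$, and the scale function satisfies $PW\le W+b\un_\C$.
\end{theo}

The last inequality is the additional hypothesis in the construction of a dominating process in \cite[Theorem 16]{CK}. In particular, a drift $\phi(v)\propto v^{1-1/p}$ with finite $V$ gives tameness on all of $\X$ for every $p>1$.

\begin{proof}
(ii)$\Rightarrow$(iii). Fix $\delta\in(1/p,1)$ and $0<\beta'<\beta<(1-\delta)^{1/\delta}$. For every $\kappa$, we have $w^{1/p}\exp(\kappa\sqrt{\ln w})\le w^\delta$ when $w$ is large. So the sequences built in the proof of Theorem~\ref{theo:ex}(b) satisfy \eqref{eq:suff} for $R(t)=t^p$, $N(w)=w^\delta$ and the factor $\beta'$. By \eqref{eq:window} with $l=\lceil W(x)^\delta\rceil$, we get $P^lW(x)\le\beta'W(x)+h(l)\le\beta W(x)$ outside some level set. On that level set, $PW\le W+b$ is bounded.

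(iii)$\Rightarrow$(ii). By \cite[Theorem 3.2(ii)]{CF}, \eqref{eq:drift} together with $n\le KW^\delta$ gives $\PE_x[\tau_\D^{1/\delta}]\le K W(x)$.

(ii)$\Rightarrow$(i). By \cite{TT} (see \cite[Theorem 1.1]{DFMS}), $P\in\M(t^p)$ gives $n^{p-1}\|P^n(x,\cdot)-\pi\|_{\rm TV}\to0$ on a full absorbing set.

(i)$\Rightarrow$(ii). We may assume $\gamma<1$. Choose an accessible small set $A$ on which $\|P^n(x,\cdot)-\pi\|_{\rm TV}\le Kn^{-\gamma}$. Choose $m,\varepsilon,\nu$ with $P^m(x,\cdot)\ge\varepsilon\nu$ on $A$ and $\nu(A)=1$. Use the marks, the kernel $Q$ and the time $T$ of Section~\ref{ssec:split}, with $A$ in place of $\C$.

Under $\PP_\pi$, the indicators $I_j$ of the marked blocks are stationary with mean $q=\varepsilon\pi(A)$, and
\[\PE_\pi[I_0I_j]=q\varepsilon\,\nu P^{m(j-1)}(A)=q^2+O(j^{-\gamma}).\]
Chebyshev's inequality for $I_0+\dots+I_{l-1}$ gives $\pi Q^l1=O(l^{-\gamma})$. Iterating $\pi=\pi Q+q\nu$ gives $q\sum_{j\ge l}\nu Q^j1\le\pi Q^l1$. Thus $\nu Q^l1=O(l^{-1-\gamma})$, and $\PE_\nu[T^p]<\infty$ for $1<p<1+\gamma$.

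Take $L$ so large that $\C=\{x\in A:\PE_x[T^p]\le L\}$ has $\nu(\C)>0$. Let $T=T_1<T_2<\cdots$ be the right endpoints of the marked blocks. The pairs $(\Phi_{T_i},T_{i+1}-T_i)$ are independent, each distributed as $(\Phi_0,T)$ under $\PP_\nu$. Also
\[\tau_\C\le T+\sum_{i\ge1}(T_{i+1}-T_i)\un\{\Phi_{T_1},\dots,\Phi_{T_{i-1}}\notin\C\}.\]
The $i$-th summand has $L^p$ norm $(1-\nu(\C))^{(i-1)/p}\,\PE_\nu[T^p]^{1/p}$. Hence $\sup_{x\in\C}\PE_x[\tau_\C^p]<\infty$.
\end{proof}

\section{Appendix: Proofs}\label{sec:proofs}

We use two standard facts.
\begin{enumerate}
\item[\textbf{R1}] If, from every point of $\D$, a given small set is visited before a fixed time with probability at least $1/2$, then $\D$ is small \cite[Proposition 5.5.4 and Theorem 5.5.7]{MT}.
\item[\textbf{R2}] Every $P^m$ is phi-irreducible and aperiodic. If $\C$ is small and accessible, then for all large $l$ the kernel $P^l$ is minorised on $\C$ by a non-zero measure charging $\C$ \cite[Section 5.4]{MT}.
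\end{enumerate}

\subsection{Construction of the scale function}
The functions $U_i$ below form a nested family in the spirit of \cite{TT} and \cite[Proposition 3.1]{CF}. Taking their minimum produces a single scale function.

Let $S$ be a transition kernel with a small set $\C$. Let $Q\le S$ be a non-negative kernel and $\V$ a set of probability measures. Assume that $S(x,\cdot)-Q(x,\cdot)$ is zero for $x\notin\C$, and is a multiple of a member of $\V$ for $x\in\C$. Consider integers $0=t_{k_0}<t_{k_0+1}<\cdots$ and numbers $w_k\ge1$ such that $w_k\to\infty$ and
\[n_k:=t_{k+1}-t_k\le N(w_k).\]
Here $N$ need only be non-decreasing and unbounded. For $i\ge k_0$ define
\[U_i=\sum_{k\ge i}\beta^{i-k}w_kQ^{t_k-t_i}1,\qquad W=\min_{i\ge k_0}U_i,\qquad u_i=\sup_{\nu\in\V}\sum_{k\ge i}\beta^{i-k}w_k\,\nu Q^{t_k}1.\]
The minimum is attained because $U_i\ge w_i\to\infty$. Assume $u_{k_0}<\infty$, so that all $u_i$ are finite. Put $e(j)=u_i$ for $t_i\le j<t_{i+1}$, and $h(l)=\sum_{j<l}e(j)$.

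In applications the conditions on $(t_k,w_k)$ hold only for large $k$. We then discard finitely many terms, replace the first remaining $t_k$ by $0$, and enlarge the first remaining $w_k$.

\begin{lemma}\label{lem:W}
The level sets of $W$ are small, $SW\le W+h(1)\un_\C$, and $S^lW(x)\le\beta W(x)+h(l)$ whenever $W(x)<\infty$ and $l\ge\lfloor N(W(x))\rfloor$. If moreover
\begin{equation}\label{eq:restart}
h(n_k)\le\beta w_k\qquad\text{for all large }k,
\end{equation}
then there are $n\le N\circ W$ and $b,d<\infty$ such that $S^{n(x)}W(x)\le\beta W(x)+b\un_{\{W\le d\}}(x)$ on $\{W<\infty\}$.
\end{lemma}

\begin{proof}
Since $Q1\le1$, we have $QU_i\le U_i$, and therefore $QW\le W$. Consequently $\nu Q^jW\le\nu Q^{t_i}U_i\le u_i$ for $\nu\in\V$ and $j\ge t_i$. This gives the bound on $SW$. With the last-exit identity $S^l=Q^l+\sum_{j<l}S^{l-1-j}(S-Q)Q^j$, it also gives
\begin{equation}\label{eq:last}
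S^lW\le Q^lW+h(l).
\end{equation}
By definition, $U_i=w_i+\beta^{-1}Q^{n_i}U_{i+1}$. Fix $x$ with $W(x)<\infty$, and let $i=i(x)$ be the least minimising index. Then $n_i\le N(w_i)\le N(W(x))$, and
\begin{equation}\label{eq:contract}
Q^lW(x)\le\beta(W(x)-w_i)\quad(l\ge n_i),\qquad Q^{n_i+n_{i+1}}W(x)\le\beta^2W(x).
\end{equation}
The bound on $S^lW$ follows.

If $W(x)\le d$, then $i(x)$ lies in the finite set $I=\{i:w_i\le d\}$. Fix $k$ beyond $I$ with $w_k\ge2d$. Then $d\ge U_{i(x)}(x)\ge2d\,Q^{t_k}1(x)$. As $Q=S$ outside $\C$, the chain with kernel $S$ visits $\C$ before time $t_k$ with probability at least $1/2$. By R1, $\{W\le d\}$ is small.

Finally, let \eqref{eq:restart} hold for $k\ge i_0$, where $i_0>k_0$. Put $l_0=\max_{i<i_0}(n_i+n_{i+1})$ and $b=h(l_0)$. Choose $d$ with $N(d)\ge l_0$ and $(\beta-\beta^2)d\ge b$. We apply \eqref{eq:last} and \eqref{eq:contract} in three cases, writing $i=i(x)$.
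\begin{itemize}
\item If $i\ge i_0$, take $n(x)=n_i$. Then $S^{n(x)}W(x)\le\beta W(x)$.
\item If $i<i_0$ and $W(x)>d$, take $n(x)=n_i+n_{i+1}$. Then $S^{n(x)}W(x)\le\beta^2W(x)+b\le\beta W(x)$.
\item If $i<i_0$ and $W(x)\le d$, take $n(x)=n_i$. Then $S^{n(x)}W(x)\le\beta W(x)+b$.
\end{itemize}
In each case $n(x)\le N(W(x))$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:suff}}
Take $S=P$, $Q(x,\cdot)=\un_{\C^c}(x)P(x,\cdot)$ and $\V=\{P(x,\cdot):x\in\C\}$. Then $Q^t1(x)\le\PP_x(\tau_\C\ge t)$, and $\nu Q^t1=\PP_x(\tau_\C>t)$ for $\nu=P(x,\cdot)$. By \eqref{eq:suff},
\[W(x)\le U_{k_0}(x)\le K\,\PE_x[R(\tau_\C)],\qquad u_i\le K\beta^i.\]
Hence $h(l)=o(l)$. Since $n_k\le N(w_k)=O(w_k)$ and $w_k\to\infty$, we get $h(n_k)=o(w_k)$. Lemma~\ref{lem:W} now gives all the claims. \qed

\subsection{Splitting the chain}\label{ssec:split}
Under A2 we need all excursions to start from a single law, so we use Nummelin's splitting \cite{Num}. Suppose that $P^m(x,\cdot)\ge\varepsilon\nu$ on $\C$, and put $Q(x,\cdot)=P^m(x,\cdot)-\varepsilon\un_\C(x)\nu$. Conditionally on $\Phi$, mark the blocks $[jm,(j+1)m]$ independently, the $j$-th with probability
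\[\varepsilon\un_\C(\Phi_{jm})\,\frac{d\nu}{dP^m(\Phi_{jm},\cdot)}(\Phi_{(j+1)m}).\]
The chain remains Markov for the filtration $(\mathcal F_t)$ that includes the marks of completed blocks. Given $\mathcal F_{jm}$, block $j$ is marked with probability $\varepsilon\un_\C(\Phi_{jm})$, and in that event $\Phi_{(j+1)m}$ has law $\nu$. Let $T$ be the right endpoint of the first marked block. Then $\PP_x(T>jm)=Q^j1(x)$.

Estimates like the next one are classical \cite{NT,TT}. We prove the form that we need.

\begin{lemma}\label{lem:split}
Let $R$ be as in A2 and $P\in\M(R)$. One can choose $m,\varepsilon,\nu$ so that $\PE_x[R(T)]\le K\,\PE_x[R(\tau_\C)]$ for all $x$, and $\PE_\nu[R(T)]<\infty$.
\end{lemma}

\begin{proof}
Since $r\in\Lambda$, we have $r(s+t)\le Kr(s)r(t)$ and $r=o(R)$. In particular, $R(s+t)\le R(s)+Kr(s)R(t)$.

Choose $m$ so that R2 holds for all $l\ge m$. Let $\sigma_0=\tau_\C$ and $\sigma_{i+1}=\inf\{t\ge\sigma_i+3m:\Phi_t\in\C\}$. Summing over the possible times of the last visit to $\C$ before $\sigma_i+3m$ gives
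\[\PE[R(\sigma_{i+1}-\sigma_i)\mid\mathcal F_{\sigma_i}]\le K.\]
The same argument, applied to the first visit after time $m$ from a point of $\C$, gives $\PE_\nu[R(\tau_\C)]<\infty$.

The block that starts in $[\sigma_i+m,\sigma_i+2m)$ ends before $\sigma_{i+1}$. Given $\mathcal F_{\sigma_i}$, it is marked with probability at least some $\rho>0$. Thus $\PP_x(T>\sigma_i)\le(1-\rho)^i$, and $b_i:=\PE_x[R(\sigma_i);T>\sigma_i]$ satisfies
\[b_{i+1}\le(1-\rho)b_i+K\,\PE_x[r(\sigma_i);T>\sigma_i]\le(1-\rho/2)b_i+K(1-\rho)^i.\]
So $\sum_ib_i\le K\,\PE_x[R(\tau_\C)]$. Finally, $R(T)\le R(\sigma_0)+\sum_iR(\sigma_{i+1})\un\{T>\sigma_i\}$, and the $i$-th summand has mean at most $Kb_i$.
\end{proof}

\subsection{Adapting a schedule to a return-time law}
Under A2, $R(t)\ge t$, $R(t)/t$ is non-decreasing, and $N(aw)\ge aN(w)$ for $a\ge1$.

\begin{lemma}\label{lem:adapt}
Assume A2, and let $0<\beta_0<\beta_1<1$. There is $\eta\in(0,1)$, depending only on $\beta_0$ and $\beta_1$, such that the following holds if a $(\beta_0,1+\eta)$-schedule exists. Let $m\in\N_\star$ and $\delta\in(0,1)$, and let $F(t)=\PP(T>t)$ for an $\N_\star$-valued variable $T$ with $\PE[R(T)]<\infty$. Then there are positive multiples $(s_j)_{j\ge j_0}$ of $m$ such that
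\begin{equation}\label{eq:adapt}
2s_j/\beta_1\le s_{j+1}\le\min\big\{N\big(\beta_1^jR(s_j)\big),\ \delta g_j\big\},
\end{equation}
where $g_j:=\min\{1/F(s_j),\ j^{1-\eta}R(s_j)\}$.
\end{lemma}

\begin{proof}
Choose an integer $M\ge4$ with $\beta_0^{1-3/M}<\beta_1$, and put $\eta=1/(8M)$. Let $(t_k)$ be the given schedule, $v_k=2t_k$ and $K_0=4/(1-\beta_0)$. Adding the increments of the schedule from index $k$ until it first reaches $v_k$ gives, for large $k$,
\[t_k\le\sum_{i\ge k}N\big(\beta_0^iR(v_k)\big)\le\frac{N(\beta_0^kR(v_k))}{1-\beta_0}.\]
Together with \eqref{eq:schedule} and $v_k\le R(v_k)$, this yields
\begin{equation}\label{eq:v}
v_{k+1}\le K_0\min\big\{N\big(\beta_0^kR(v_k)\big),\ k^{1+\eta}R(v_k)\big\}.
\end{equation}
Take $j_0$ large and $s_{j_0}=mv_{j_0}$. Let $s_{j+1}$ be the largest multiple of $m$ not exceeding the right-hand side of \eqref{eq:adapt}. Call $j$ \emph{good} if $R(s_j)F(s_j)\le j^{\eta-1}$, and \emph{bad} otherwise.

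\textbf{Step 1: a single increment.} Suppose that for some $k\ge j_0$,
\begin{equation}\label{eq:ind}
(1-3/M)j\le k\le j,\qquad s_j\ge v_k.
\end{equation}
Then $\beta_1^j\ge j\beta_0^k$. By \eqref{eq:v} and A2,
\[N\big(\beta_1^jR(s_j)\big)\ge\frac{js_j}{K_0}\,\frac{v_{k+1}}{v_k},\qquad R(s_j)\ge s_j\max\Big\{1,\frac{v_{k+1}}{K_0j^{1+\eta}v_k}\Big\}.\]
Also $1/F(s_j)\ge s_j/(R(s_j)F(s_j))$, and $R(t)F(t)\to0$. For large $j_0$, the right-hand side of \eqref{eq:adapt} is therefore at least $4s_j/\beta_1$. Rounding loses at most a factor $2$, so \eqref{eq:adapt} holds at $j$.

If $j$ is good, then $g_j=j^{1-\eta}R(s_j)$. Absorbing the constants into a factor $j^{-\eta}$, we obtain in addition
\begin{equation}\label{eq:good}
s_{j+1}\ge j^{1-2\eta}s_j,\qquad \frac{s_{j+1}}{v_{k+1}}\ge j^{-3\eta}\frac{s_j}{v_k}.
\end{equation}

\textbf{Step 2: the induction.} Call the first, $(M+1)$-th, $(2M+1)$-th, \dots\ good indices \emph{pauses}, and the other good indices \emph{advances}. Put $k(j_0)=j_0$. Set $k(j+1)=k(j)+1$ if $j$ is an advance, and $k(j+1)=k(j)$ otherwise. We prove \eqref{eq:ind} with $k=k(j)$ by induction on $j$. It is clear for $j=j_0$.

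Suppose that it holds up to $j$. By Step 1, $R(s_{i+1})\ge2R(s_i)$ for $i\le j$, so
\[\sum_{i\le j}R(s_i)F(s_i)\le2\,\PE[R(T)].\]
For large $j_0$, the number of bad indices up to $j$ is thus at most $2j^{1-\eta}\PE[R(T)]\le j/M$. There are at most $j/M+1$ pauses up to $j$. Hence $k(j+1)\ge(1-2/M)j\ge(1-3/M)(j+1)$.

It remains to show that $D_{j+1}\ge1$, where $D_i:=s_i/v_{k(i)}$. This ratio does not decrease at a bad index. By \eqref{eq:good}, it is multiplied by at least $i^{1-2\eta}$ at a pause $i$, and by at least $i^{-3\eta}$ at an advance $i$. So only the case where $j$ is an advance needs attention. Let $i$ be the preceding pause. Then $j-i\le M+j/M$, so $j\le i^2$. There are fewer than $M$ advances in $(i,j]$, whence
\[D_{j+1}\ge i^{1-2\eta-6\eta M}D_i\ge1.\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}
\emph{Part (i).} Choose $\beta_0<\beta_1<\beta$ such that a $(\beta_0,1)$-schedule $(t_k)$ exists.

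Under A1, put $w_k=\beta_1^kR(t_k)$. For large $k$ we have $w_k\ge(\beta_1/\beta_0)^k$, so $w_k\to\infty$. Also $\sum_{t_k\le t}\beta^{-k}w_k\le R(t)\sum_k(\beta_1/\beta)^k$. So Proposition~\ref{prop:suff} applies.

Under A2, take $m,\nu,Q,T$ from Lemma~\ref{lem:split}. Put $K_1=1/(1-\beta_1/\beta)$. Apply Lemma~\ref{lem:adapt} with $F(t)=\PP_\nu(T>t)$ and $\delta=\beta/(4K_1)$, and set $w_j=\beta_1^jg_j$. For large $j$ we have $g_j\ge R(s_j)$, so $s_{j+1}\le N(w_j)$. Moreover $w_j\ge\beta_1^js_j\to\infty$.

We use Lemma~\ref{lem:W} with $S=P^m$, $\V=\{\nu\}$, the times $s_j/m$, and $N/m$ in place of $N$. Since $w_jF(s_j)\le\beta_1^j$, all $u_i$ are finite, and $u_i\le K_1\beta_1^i$ except at the first index. Both inequalities in \eqref{eq:adapt} now give
\[h(n_j)\le\sum_{i\le j}n_iu_i\le K+K_1\sum_{i\le j}\beta_1^is_{i+1}\le K+2K_1\beta_1^js_{j+1}\le K+\tfrac12\beta w_j.\]
Thus \eqref{eq:restart} holds, and the lemma gives \eqref{eq:drift} for $P$ with a subsampling time at most $N\circ W$. Finally, $w_j\le j\beta_1^jR(s_j)$, so
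\[W(x)\le K+K\sum_jj(\beta_1/\beta)^jR(s_j)\PP_x(T>s_j)\le K\,\PE_x[R(\tau_\C)].\]

\emph{Part (ii).} For rational $\beta_1,\eta\in(0,1)$ and $A\in\{4^i:i\ge0\}$, define $z_0=A$ and
\[z_{k+1}=z_k+\Big\lfloor\min\big\{N\big(A\beta_1^kR(z_k)\big),\ A(k+1)^{1+\eta}R(z_k)\big\}\Big\rfloor.\]
Give $z_k$ the weight $\omega(\beta_1,\eta)A^{-1/2}(k+1)^{-1-\eta}$, where the positive numbers $\omega(\beta_1,\eta)$ make the total weight over all $(\beta_1,\eta,A,k)$ finite. Let $F$ be the tail given by Lemma~\ref{lem:tail}, so that $P_F\in\M(R)$.

Suppose that $P_F$ satisfies $\Dr(N,\beta)$, and take $K$ and $(x_k)$ from Proposition~\ref{prop:age}. Fix rational $\beta_1>\beta$ and $\eta$. Whenever $x_k\le z_k$,
\[K/F(x_k)\le K'A^{1/2}(k+1)^{1+\eta}R(z_k),\]
where $K'$ does not depend on $A$ or $k$. Choose $A\ge x_0$ so large that $K'(k+1)^{1+\eta}(\beta/\beta_1)^k\le A^{1/2}$ for all $k\ge0$. By \eqref{eq:age}, $x_k\le z_k$ then implies $1\le x_{k+1}-x_k\le z_{k+1}-z_k$. By induction this holds for all $k$, so $(z_k)$ is strictly increasing.

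As $\beta_1>\beta$ and $\eta$ are arbitrary, a $(\beta',\theta)$-schedule exists for all $\beta'\in(\beta,1)$ and $\theta>1$. Under A1, any such schedule is a $(\beta',1)$-schedule. Under A2, Lemma~\ref{lem:adapt} with $T\equiv1$ and $m=1$ gives a $(\beta'',1)$-schedule for every $\beta''\in(\beta,1)$. In both cases $\beta_\star\le\beta$. \qed

\subsection{Proof of Theorem~\ref{theo:ex}}
\emph{Part (a).} We may take $R(t)=\sum_{k=1}^t(\ln(k+e))^\alpha$, so that A2 holds.

Suppose that $c<\kappa\theta$ with $\theta<1+\alpha$, and put $t_k=\lceil k^{\theta k}\rceil$. Then $t_{k+1}/t_k=O(k^\theta)$, while $kR(t_k)/t_k\ge k^{1+\alpha}$ for large $k$. Also $\ln(\beta^kR(t_k))=\theta k\ln k-ck+O(\ln k)$, so
\[\ln N\big(\beta^kR(t_k)\big)=\theta k\ln k+(\kappa\theta-c+o(1))k\ge\ln t_{k+1}\]
for large $k$. Thus $(t_k)$ is a $(\beta,1)$-schedule. It follows that $\beta_\star\le e^{-(1+\alpha)\kappa}$, and Theorem~\ref{theo:main}(i) proves sufficiency.

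Now suppose that $c\ge(1+\alpha)\kappa$. Let $M$ range over an infinite set of integers with $\sum_M(\ln M)^{-1/3}<\infty$, and put $q=q_M=\lceil M^{1+\alpha}(\ln M)^{\alpha+1/2}\rceil$. Apply Lemma~\ref{lem:tail} to the points $q^k$, $1\le k\le M$, each with weight $M^{-1}(\ln M)^{-1/3}$. As $M\to\infty$, uniformly in $k\le M$,
\[1/F(q^k)\le Kq^k(M\ln q)^\alpha M(\ln M)^{1/3}=o(q^{k+1}).\]

Assume that $(x_k)$ satisfies \eqref{eq:age}, and take $M$ large. Then $x_0\le q$, and the second term in \eqref{eq:age} gives $x_k\le q^{k+1}$ for $k<M$ by induction. In particular $x_{M-2}\le q^{M-1}$. As long as $x_k\le q^M$, the first term gives
\[x_{k+1}-x_k\le N(\beta^kq^{M+1})\le\beta^kN(q^{M+1}).\]
Put $y=(M+1)\ln q$. We have
\[\ln q=(1+\alpha)\ln M+(\alpha+\tfrac12)\ln\ln M+o(1),\qquad\ln y=\ln M+\ln\ln M+O(1).\]
Therefore
\[\frac{\kappa y}{\ln y}=\kappa(M+1)\Big(1+\alpha-\big(\tfrac12+o(1)\big)\frac{\ln\ln M}{\ln M}\Big)\le cM-\frac M{\ln M}.\]
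Hence
\[\sum_{k\ge M-2}\beta^kN(q^{M+1})\le Kq^{M+1}e^{-M/\ln M}\le q^{M-1}.\]
So $x_k$ never exceeds $2q^{M-1}\le q^M$, a contradiction. By Proposition~\ref{prop:age}, $P_F$ does not satisfy $\Dr(N,\beta)$.

\emph{Part (b).} Here A1 holds. Put $\lambda'=\lambda/\sqrt p$ and $\xi=\lambda'+p\kappa$.

Suppose that $\xi^2\ge8c$. Let $a=\xi/4$ and $y_k=ak+f$, with $f\ge c/a$ to be chosen, and set
\[t_k=\lceil\exp(y_k^2/p)\rceil,\qquad w_k=\beta^k\exp(y_k^2+\lambda'y_k).\]
Then $\beta^{-k}w_k\le R(t_k)$, and $\beta^{-k}w_k$ grows at least geometrically. This gives the second condition in \eqref{eq:suff}. Since $\ln w_k\ge y_k^2-(c/a)y_k\ge(y_k-c/a)^2$, we have $w_k\to\infty$ and
\begin{align*}
p\ln N(w_k)-y_{k+1}^2&\ge\xi y_k-ck-p\kappa c/a-2ay_k-a^2\\
&=(2a^2-c)k+2af-p\kappa c/a-a^2.
\end{align*}
As $2a^2\ge c$, this is non-negative for large $f$. Then $N(w_k)\ge t_{k+1}-1\ge t_{k+1}-t_k$, and Proposition~\ref{prop:suff} applies.

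Conversely, we claim that $\xi^2\ge8c$ whenever a strictly increasing integer sequence satisfies $n_k:=t_{k+1}-t_k\le N(\beta^kR(t_k))$ for large $k$. Put $y_k=\sqrt{p\ln t_k}$. Then $0\le\ln(\beta^kR(t_k))=y_k^2+\lambda'y_k-ck\le(y_k+\lambda')^2$, so
\begin{equation}\label{eq:ratio}
p\ln(n_k/t_k)\le\xi y_k-ck+K.
\end{equation}
It follows that
\[y_{k+1}^2-y_k^2=p\ln(1+n_k/t_k)\le(\xi y_k-ck)_++K.\]
The increments of $y_k$ are thus bounded, and $a:=\limsup y_k/k$ is finite. Summing gives $2a^2\le(\xi a-c)_+$. If $\xi^2<8c$, this forces $a=0$. Then \eqref{eq:ratio} makes $n_k/t_k$ summable, so $t_k$ is bounded, which is impossible. This proves the claim.

Hence $\beta_\star\ge e^{-\xi^2/8}$, and Theorem~\ref{theo:main}(ii) proves necessity.

\emph{Part (c).} Again A1 holds. Put $s=1/\gamma-1$.

Suppose that the stated inequality holds. Let $a=c/\gamma$, $f=as$, and
\[t_k=\big\lceil((ak+f)/\lambda)^{1/\gamma}\big\rceil,\qquad w_k=\beta^ke^{ak+f}.\]
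The second condition in \eqref{eq:suff} holds as in (b), and $t_k$ is strictly increasing for large $k$. Since $a-c=(1-\gamma)a$ and $f=(1-\gamma)(a+f)$, we have $\ln w_k=(1-\gamma)(ak+a+f)$. By the mean value theorem,
\begin{align*}
t_{k+1}-t_k&\le1+c\gamma^{-2}\lambda^{-1/\gamma}(ak+a+f)^s\\
&\le1+\kappa(1-\gamma)^s(ak+a+f)^s=N(w_k).
\end{align*}
So Proposition~\ref{prop:suff} applies.

Conversely, let $(t_k)$ be a $(\beta,1)$-schedule, and put $y_k=\lambda t_k^\gamma$. For large $k$, we have $y_k\ge ck$ and $t_{k+1}-t_k\le1+\kappa(y_k-ck)^s$. By concavity, $y_{k+1}-y_k\le\lambda\gamma t_k^{\gamma-1}(t_{k+1}-t_k)$, which is bounded. So $a:=\limsup y_k/k$ lies in $[c,\infty)$. Summing the increments of $t_k$ gives
\[(a/\lambda)^{1/\gamma}\le\gamma\kappa(a-c)^s.\]
The maximum of $(a-c)^sa^{-1/\gamma}$ over $a\ge c$ is $\gamma(1-\gamma)^s/c$, attained at $a=c/\gamma$. Hence $c\le\kappa\lambda^{1/\gamma}\gamma^2(1-\gamma)^s$, and Theorem~\ref{theo:main}(ii) proves necessity. \qed

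\subsection{Proof of Proposition~\ref{prop:poly}}
Let $F(t)=(t+1)^{-p}(\ln(t+e))^{-2p}$, $H(x)=\sum_{j\ge x}F(j)^{1/p}$ and $V=H^p/F\ge1$. Since $H(x)^p-H(x+1)^p\ge F(x)^{1/p}H(x)^{p-1}$,
\[P_FV(x)\le V(x)-V(x)^{1-1/p}+P_F(x,0)V(0).\]
The last term tends to $0$, which gives the required drift.

Suppose that $P_F$ satisfies $\Dr(N,\beta)$ with $N(w)=w^{1/p}\exp(\kappa\sqrt{\ln w})$. Fix $\lambda>0$ and put $R(t)=t^p\exp(\lambda\sqrt{\ln t})$. Since $1/F=o(R)$, the sequence of Proposition~\ref{prop:age} satisfies $x_{k+1}-x_k\le N(\beta^kR(x_k))$ for large $k$. The claim in the proof of Theorem~\ref{theo:ex}(b) gives $\lambda/\sqrt p+p\kappa\ge\sqrt{8c}$. Now let $\lambda\downarrow0$. \qed

\end{document}
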